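\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Fall-off of eigenfunctions via a convolution barrier]
{Fall-off of eigenfunctions for non-local Schr\"odinger operators via a convolution barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it MS Classification}: Primary 47D08, 60G51; Secondary 47G20}

\begin{abstract}
Kaleta and L\H orinczi proved, for a wide class of symmetric jump-paring L\'evy processes, that
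eigenfunctions at negative eigenvalues of the related non-local Schr\"odinger operators with decaying
Kato-class potentials are dominated at infinity by the L\'evy intensity. We give a short proof of this
theorem. It uses optional stopping and one explicit barrier, the convolution of a bump function with a
truncation of the L\'evy intensity. No off-diagonal heat kernel bounds, Green function estimates or
boundary Harnack inequalities are needed, and the corresponding assumptions can be dropped from the
theorem. The same computation covers slowly and rapidly decaying intensities, low-lying eigenvalues, and
confining potentials.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $L$ be the generator of a symmetric L\'evy process in $\R^d$ with jump intensity $\nu$, and consider the
non-local Schr\"odinger operator
$$
H=-L+V
$$
with a potential $V$ vanishing at infinity. The rate at which an eigenfunction $\varphi$ of $H$ falls off
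measures the localization of the corresponding bound state. When $L$ is the Laplacian, the decay is
exponential at a rate set by the eigenvalue \cite{A}. For jump processes the eigenvalue may have no effect on
the rate. Carmona, Masters and Simon \cite{CMS} showed this for the fractional Laplacian, whose ground states
are comparable to $\nu$ at infinity.

Kaleta and L\H orinczi \cite{KL} extended this result to jump-paring processes, a class they had introduced in
\cite{KL15} to study confining potentials. Their main theorem \cite[Th.~4.3]{KL} states that, under either of two
sets of conditions on the process, every eigenfunction at a negative eigenvalue satisfies
\begin{equation}\label{eq:goal}
|\varphi(x)|\leq C\|\varphi\|_\infty\,\nu(x),\quad |x|\geq R.
\end{equation}
The proof first reworks the estimates behind the boundary Harnack inequality of \cite{BKK} in order to track
their constants, and then iterates the resulting bound. For light-tailed $\nu$ it also requires a family of
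auxiliary L\'evy processes and a comparison of their potential kernels and capacitary measures.

A different approach was found by Kaleta, Schilling and Sztonyk \cite{KSS}. They start from the sharp
small-time heat kernel estimates of \cite{KS}, bound the heat kernel for all times, and pass to resolvent
kernels and bound states. They allow more singular potentials and identify the exact energy threshold for
exponentially decaying $\nu$, which we do not attempt. On the other hand, they assume that there is no
Brownian component and that the symbol has a lower scaling property, so their results do not contain
\cite[Th.~4.3]{KL}. For finite L\'evy measures, direct computations are possible, see \cite{KMPZ}.

In this paper we derive \eqref{eq:goal} directly from the formula for $L$. The results are as follows.
\begin{enumerate}
\item[(1)]
There is an explicit number $\eta_*\in[0,\infty)$, depending only on the process, such that \eqref{eq:goal} holds
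at the eigenvalue $\lambda$ whenever $\liminf_{|x|\to\infty}V(x)-\lambda>\eta_*$ (Theorem~\ref{th:upper}).
\item[(2)]
Under either set of conditions in \cite[Th.~4.3]{KL} we have $\eta_*=0$. This proves that theorem, without its
assumptions on Green functions, second moments and off-diagonal values of transition densities
(Theorem~\ref{th:main}).
\item[(3)]
The number $\eta_*$ does not exceed the threshold $\eta_0$ of \cite{KL}. Thus the bounds for low-lying eigenvalues
and for confining potentials \cite[Ths.~4.2, 4.4]{KL} follow as well (Corollary~\ref{cor:low}).
\end{enumerate}
To make the two-sided estimate of ground states self-contained, we also include the lower bound
(Theorem~\ref{th:lower}). Its proof was already short in \cite{KL}, and we keep the idea used there.

The mechanism is the following. Let $f$ be a bump function spread over a large ball. Then $Lf$ is small near
this ball and equals $f*\nu$ outside it. Hence $Lf\leq f*k$, where the kernel $k$ has small mass and agrees with
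$\nu$ far from the origin. Since double large jumps are rare compared with single ones, $k*k\leq\eta k$ far from
the origin, with a small $\eta$. There the function $w=f*k$ satisfies
$$
Lw=(Lf)*k\leq f*k*k\leq \eta\, f*k=\eta w.
$$
So $w$ is a positive supersolution with the decay of $\nu$, and optional stopping gives
$|\varphi|\leq C\|\varphi\|_\infty w$.

Several ingredients are borrowed. The reduction to hitting times by optional stopping is due to \cite{CMS} and
is also used in \cite{KL}. Comparison with a supersolution is classical, and for the fractional Laplacian such
barriers have been built by convolution with the resolvent kernel, see e.g.\ \cite{FQT}. The way we split $k*k$
is standard in the theory of subexponential distributions \cite{FKZ}. For a bounded convolution kernel $a$,
weights satisfying $a*\phi\leq\gamma\phi$ are used in \cite{FT} to prove Kesten's bound. What we add is the inequality
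$Lf\leq f*k$, which makes this kind of argument available for the unbounded operator $L$ with no information on
the small jumps.

Section~2 fixes the assumptions and defines $\eta_*$. Section~3 constructs the barrier and applies it to hitting
times. The eigenfunction estimates are in Section~4. The proof of the main theorem consists of
Lemmas~\ref{lem:zero} and \ref{lem:barrier}, Theorem~\ref{th:hit} and Subsection~\ref{sec:upper}. No result of
\cite{KL} or \cite{KSS} is used in the proofs.

\section{L\'evy processes and Schr\"odinger operators}

\subsection{The class of processes}
Let $X=(X_t)_{t\geq0}$ be a L\'evy process in $\R^d$, $d\geq1$, with characteristic exponent
$$
\psi(\xi)=A\xi\cdot\xi+\int_{\R^d}(1-\cos(\xi\cdot y))\,\nu(y)\,dy .
$$
Here $A=(a_{ij})$ is a symmetric non-negative definite matrix, $\nu(y)=\nu(-y)>0$, and
$\int(1\wedge|y|^2)\nu(y)dy<\infty=\int\nu(y)dy$. We also write $\nu(E)=\int_E\nu(y)dy$. Since the L\'evy measure is
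infinite and absolutely continuous, $X_t$ has a density $p(t,\cdot)$ for every $t>0$ \cite[Th.~27.7]{Sato}. We use
$\pr^x$ and $\ex^x$ for the process started at $x$, and $\tau_D$ for the first exit time from $D$. The letter $c$
stands for positive constants which may change from one occurrence to the next.

Let $C^2_{\rm b}$ be the space of $C^2$ functions which are bounded together with their first and second
derivatives. On this space the generator is given by
\begin{equation}\label{eq:L}
Lu(x)=\sum_{i,j}a_{ij}\partial_i\partial_ju(x)+\frac12\int_{\R^d}\big(u(x+y)+u(x-y)-2u(x)\big)\nu(y)\,dy .
\end{equation}
Dynkin's formula, a consequence of It\^o's formula \cite[Ch.~4]{App}, states that for $u\in C_{\rm b}^2$, $\eta\geq0$ and
every bounded stopping time $\sigma$,
\begin{equation}\label{eq:dynkin}
\ex^x\big[e^{-\eta\sigma}u(X_\sigma)\big]=u(x)+\ex^x\int_0^\sigma e^{-\eta t}(Lu-\eta u)(X_t)\,dt .
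\end{equation}

\begin{definition}[\textbf{Assumptions on the process}]
We consider the following conditions, labelled as in \cite{KL}.
\begin{itemize}
\item[\textbf{(A1)}]
There are $g:(0,\infty)\to(0,\infty)$ and $C_1,C_2,C_3\geq1$ such that
\begin{itemize}
\item[(A1.1)] $g$ is non-increasing and $C_1^{-1}g(|x|)\leq\nu(x)\leq C_1g(|x|)$ for $x\neq0$;
\item[(A1.2)] $g(r)\leq C_2\,g(r+1)$ for $r\geq1$;
\item[(A1.3)] $\int_{|y|>1,\,|x-y|>1}g(|x-y|)g(|y|)\,dy\leq C_3\,g(|x|)$ for $|x|\geq1$.
\end{itemize}
\item[\textbf{(A2)}]
The density $p(t_{\rm b},\cdot)$ is bounded for some $t_{\rm b}>0$.
\end{itemize}
\end{definition}

\noindent
The jump-paring processes of \cite{KL} satisfy in addition a condition (A3) on Green functions of balls, which
we do not need. Condition (A2) serves only to make eigenfunctions bounded.

\subsection{Parameter functions and the threshold}
Write $\nu_s=\nu\1_{\{|x|>s\}}$. For $s\geq1$ and $R\geq s+1$ put
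$$
K_1(s)=\sup_{|x|\geq s}\frac{\nu_s*\nu_s(x)}{\nu(x)},\qquad
K_2(s,R)=\sup_{|y|\leq s,\ |x|\geq R}\frac{\nu(x-y)}{\nu(x)},\qquad
\kappa(s)=\lim_{R\to\infty}K_2(s,R).
$$
The first two are $K_1^X(s)$ and $K_2^X(s,R,\infty)$ of \cite{KL}. Under (A1) they are finite, $K_2\geq1$, and
$K_2$ is non-increasing in $R$. For $s>0$ let
$$
\cB_s=\big\{f\in C^2_{\rm c}(\R^d):\ \1_{B(0,s/2)}\leq f\leq\1_{B(0,s)}\big\},\qquad
M(s)=\inf_{f\in\cB_s}\|Lf\|_\infty .
$$
We define the threshold by
\begin{equation}\label{eq:etastar}
\eta_*=\inf_{s\geq1}\Lambda(s),\qquad
\Lambda(s)=K_1(2s)+2\kappa(2s)\Big(4^dM(s)+\nu\big(\{s/2<|y|\leq2s\}\big)\Big).
\end{equation}

The main theorem of \cite{KL} distinguishes two cases. For slowly decaying intensities it assumes that
\begin{equation}\label{eq:slow}
\nu(x-y)\leq C_4\,\nu(x)\quad\text{whenever}\quad r\geq1,\ |y|\leq r,\ |x|\geq2r,
\end{equation}
with a constant $C_4$. For rapidly decaying ones it assumes that
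\begin{equation}\label{eq:fast}
\lim_{s\to\infty}K_1(\kappa_1s)K_2(s,\kappa_1s)=0\ \text{ for some }\kappa_1\geq2,
\qquad\text{and}\qquad\sup_{s\geq1}\kappa(s)<\infty .
\end{equation}
In each case there are further hypotheses, listed after Theorem~\ref{th:main}. We use only the following
common consequence of \eqref{eq:slow} and \eqref{eq:fast}:
\begin{equation}\label{eq:common}
\lim_{s\to\infty}K_1(s)=0\qquad\text{and}\qquad\sup_{s\geq1}\kappa(s)<\infty .
\end{equation}

\begin{lemma}\label{lem:zero}
Let (A1) hold. Each of \eqref{eq:slow} and \eqref{eq:fast} implies \eqref{eq:common}, and \eqref{eq:common} implies
$\eta_*=0$.
\end{lemma}

\begin{proof}
Since $K_2\geq1$, \eqref{eq:fast} implies \eqref{eq:common}. Under \eqref{eq:slow} we have $\kappa\leq C_4$. Moreover, if
$|x|\geq s\geq2$ and $|z|\geq|x|/2$, then $\nu(z)\leq C_1^2\nu(x/2)\leq C_1^2C_4\nu(x)$. One of $y$ and $x-y$ has length at
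least $|x|/2$, so $K_1(s)\leq2C_1^2C_4\,\nu(\{|y|>s\})\to0$.

Fix $f\in\cB_1$. Applying \eqref{eq:L} and Taylor's formula to $f(\cdot/s)\in\cB_s$, we get
$$
M(s)\leq c\,s^{-2}+c\int_{\R^d}\big(1\wedge s^{-2}|y|^2\big)\nu(y)\,dy\to0\quad\text{as } s\to\infty .
$$
Also $\nu(\{|y|>s/2\})\to0$. Thus \eqref{eq:common} gives $\Lambda(s)\to0$.
\end{proof}

\subsection{Potentials and eigenfunctions}
A Borel function $W$ is in the Kato class of $X$ if $\sup_x\ex^x\int_0^t|W(X_u)|du\to0$ as $t\downarrow0$. In that case
Khasminskii's lemma gives $\sup_x\ex^x[\exp\int_0^t|W(X_u)|du]<\infty$ for all $t>0$, see \cite[Sect.~3.2]{CZ}.
Throughout, $V=V_+-V_-$, where $V_-$ and all restrictions of $V_+$ to compact sets are in the Kato class. The
operator $H$ is defined by the Feynman--Kac semigroup on $L^2(\R^d)$,
$$
e^{-tH}u(x)=T_tu(x)=\ex^x\Big[e^{-\int_0^tV(X_s)ds}u(X_t)\Big].
$$
An eigenfunction at the eigenvalue $\lambda$ is a non-zero $\varphi\in L^2(\R^d)$ with $T_t\varphi=e^{-\lambda t}\varphi$ for all $t>0$.
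For decaying potentials we use the condition
\begin{itemize}
\item[\textbf{(A4)}] $V(x)\to0$ as $|x|\to\infty$.
\end{itemize}

Under (A2), the Cauchy--Schwarz inequality gives
$$
|T_{t_{\rm b}}\varphi(x)|^2\leq\ex^x\Big[e^{2\int_0^{t_{\rm b}}V_-(X_s)ds}\Big]\,\|p(t_{\rm b},\cdot)\|_\infty\|\varphi\|_2^2\leq c .
$$
We work with the bounded version $e^{\lambda t_{\rm b}}T_{t_{\rm b}}\varphi$ of $\varphi$, which is the version used in
\cite{KL}, and write $\|\varphi\|_\infty=\sup|\varphi|$. If $\varphi\geq0$, then (A2) is not needed, and we take the version
$e^\lambda T_1\varphi$ with values in $[0,\infty]$. Since $X_t$ has a density, in both cases $T_t\varphi=e^{-\lambda t}\varphi$ holds
at every point. Applying the strong Markov property at a stopping time $\sigma\leq t$ to
$\varphi(x)=e^{\lambda t}T_t\varphi(x)$, we obtain
\begin{equation}\label{eq:stop}
\varphi(x)=\ex^x\Big[e^{-\int_0^\sigma(V(X_s)-\lambda)ds}\varphi(X_\sigma)\Big],\quad x\in\R^d,
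\end{equation}
for every bounded stopping time $\sigma$.

\section{Estimates of hitting times}

\subsection{Construction of a barrier}
The following lemma replaces all the potential theory used in \cite{KL}.

\begin{lemma}\label{lem:barrier}
Let (A1) hold and $\eta>\eta_*$. There exist a strictly positive function $w\in C^2_{\rm b}$ and constants $C_5$, $R_1$,
all depending only on $X$ and $\eta$, such that
\begin{equation}\label{eq:barrier}
Lw(x)\leq\eta\,w(x)\quad\text{and}\quad w(x)\leq C_5\,\nu(x),\qquad|x|\geq R_1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:etastar} we can choose $s\geq1$, $f\in\cB_s$ and $R_0>4s$ such that
\begin{equation}\label{eq:choice}
K_1(2s)+2K_2(2s,R_0)\Big(4^d\|Lf\|_\infty+\nu\big(\{s/2<|y|\leq2s\}\big)\Big)\leq\eta .
\end{equation}
Define
$$
k=\frac{\|Lf\|_\infty}{|B(0,s/2)|}\,\1_{\{|y|\leq2s\}}+\nu_{s/2},\qquad w=f*k .
$$
By \eqref{eq:L}, $Lf(x)=f*\nu(x)>0$ for $|x|>s$. In particular $\|Lf\|_\infty>0$, so $k$ is strictly positive. It is also
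integrable. Hence $w>0$, $w\in C^2_{\rm b}$, and $Lw=(Lf)*k$ by Fubini's theorem.

\smallskip\noindent
\textit{Step 1: $Lf\leq f*k$ on $\R^d$.}
If $|x|\leq3s/2$, then $|x-y|\leq2s$ for all $y\in B(0,s/2)$, and therefore
$$
f*k(x)\geq\int_{B(0,s/2)}k(x-y)\,dy\geq\|Lf\|_\infty .
$$
If $|x|>3s/2$, then $x$ is at distance greater than $s/2$ from the support of $f$, so
$Lf(x)=f*\nu_{s/2}(x)\leq f*k(x)$.

\smallskip\noindent
\textit{Step 2: $k*k(x)\leq\eta k(x)$ for $|x|\geq R_0$.}
Write $k=m+\nu_{2s}$ with $m=k\1_{\{|y|\leq2s\}}$. Then $\|m\|_1$ is the expression in large parentheses in
\eqref{eq:choice}. For $|x|\geq R_0>4s$ we have $m*m(x)=0$ and $k(x)=\nu(x)$. By the definitions of $K_1$ and $K_2$,
$$
k*k(x)=\nu_{2s}*\nu_{2s}(x)+2\,m*\nu_{2s}(x)\leq\big(K_1(2s)+2K_2(2s,R_0)\|m\|_1\big)\nu(x)\leq\eta k(x).
$$

\smallskip\noindent
\textit{Step 3.}
Let $|x|\geq R_1:=R_0+s$. Then $|x-y|\geq R_0$ for all $y$ in the support of $f$, and the two steps give
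$$
Lw(x)=(Lf)*k(x)\leq f*(k*k)(x)\leq\eta\,f*k(x)=\eta\,w(x).
$$
Finally, $w(x)\leq\int_{B(0,s)}\nu(x-y)\,dy\leq|B(0,s)|\,K_2(2s,R_0)\,\nu(x)$.
\end{proof}

\subsection{Upper bound for hitting times of balls}
Let $\sigma_r=\inf\{t\geq0:|X_t|\leq r\}$, with the convention $e^{-\infty}=0$.

\begin{theorem}\label{th:hit}
Let (A1) hold, $\eta>\eta_*$ and $r>0$. There exist $C_6$ and $R\geq r$, depending only on $X$, $\eta$ and $r$, such that
$$
\ex^x\big[e^{-\eta\sigma_r}\big]\leq C_6\,\nu(x),\quad|x|\geq R .
$$
\end{theorem}

\begin{proof}
Take $w$ from Lemma~\ref{lem:barrier}, and let $R=r\vee R_1$ and $b=\min_{|y|\leq R}w(y)>0$. Before time $\sigma_R$ the
process stays where $Lw\leq\eta w$, and $|X_{\sigma_R}|\leq R$ on $\{\sigma_R<\infty\}$ by right-continuity. Thus
\eqref{eq:dynkin} gives
$$
w(x)\geq\ex^x\big[e^{-\eta(t\wedge\sigma_R)}w(X_{t\wedge\sigma_R})\big]\geq b\,\ex^x\big[\sigma_R\leq t;\,e^{-\eta\sigma_R}\big].
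$$
Letting $t\to\infty$ and using $\sigma_R\leq\sigma_r$, we get $\ex^x[e^{-\eta\sigma_r}]\leq w(x)/b\leq(C_5/b)\,\nu(x)$ for $|x|\geq R$.
\end{proof}

\begin{remark}
A bounded function $h\geq0$ which is $(X,\eta)$-harmonic outside $\overline B(0,r)$ in the sense of \cite{KL} satisfies
$h(x)\leq\|h\|_\infty\ex^x[e^{-\eta\sigma_{r+1}}]$ by definition. Hence Theorem~\ref{th:hit} and Lemma~\ref{lem:zero} contain
both \cite[Th.~3.2]{KL} and \cite[Th.~3.3]{KL}.
\end{remark}

\section{Decay of eigenfunctions}

\subsection{Lower bound for positive eigenfunctions}
The next statement is \cite[Th.~4.1]{KL}. It is not used for the upper bounds. As in \cite{KL}, it is proved by
keeping only the paths which leave a unit ball by a jump.

\begin{theorem}[\textbf{Lower bound}]\label{th:lower}
Let (A1.1) and (A4) hold, and let $\varphi$ be a positive eigenfunction at $\lambda\in\R$. Given $\delta>0$, choose $r\geq1$
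such that $|V|\leq\delta$ outside $B(0,r)$, and put
$$
\eta=|\lambda|+\delta,\qquad a=\ex^0\int_0^{1\wedge\tau_{B(0,1)}}e^{-\eta t}dt\ \geq\ \frac{1-e^{-\eta}}{\eta}\,\pr^0(\tau_{B(0,1)}>1).
$$
Then $a>0$ and the following hold.
\begin{itemize}
\item[(1)]
Under (A1.2), $\varphi(x)\geq aC_1^{-2}C_2^{-\lceil r\rceil-1}\big(\int_{B(0,r)}\varphi(z)dz\big)\,\nu(x)$ for $|x|>r+1$.
\item[(2)]
If (A1.2) or (A1.3) fails, then $\limsup_{|x|\to\infty}\varphi(x)/\nu(x)=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $a>0$ by right-continuity of the paths. Let $|x|>r+1$ and $\sigma=1\wedge\tau_{B(x,1)}$. By \eqref{eq:stop},
$\varphi(x)\geq\ex^x[e^{-\eta\sigma}\varphi(X_\sigma)]$. The compensation formula \cite[Sect.~O.5]{Ber} states that, for Borel $F\geq0$,
$$
\ex^x\sum_{t\leq\sigma,\ X_t\neq X_{t-}}F(t,X_t)=\ex^x\int_0^\sigma\!\!\int_{\R^d}F(t,z)\,\nu(z-X_t)\,dz\,dt .
$$
Take $F(t,z)=e^{-\eta t}\varphi(z)\1_{\{|z-x|\geq1\}}$. Only $t=\sigma$ can contribute to the sum, so (A1.1) yields
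\begin{equation}\label{eq:onejump}
\varphi(x)\geq\frac{a}{C_1}\int_{|z-x|\geq1}\varphi(z)\,g(|z-x|+1)\,dz .
\end{equation}
Restricting the integral to $B(0,r)$ and using (A1.2) gives (1).

For (2), suppose that $\varphi\leq c\nu$ outside a ball. Let $e$ be a fixed unit vector, take $x=ue$ with $u$ large, and
restrict \eqref{eq:onejump} to $B(3e,1)$. This gives $g(u-1)\leq c\,g(u)$ for large $u$. As $g$ is positive and monotone,
(A1.2) follows. Now (1) applies, and inserting it into \eqref{eq:onejump} gives
$$
\int_{|z|>r+1,\ |z-x|>1}g(|z|)\,g(|z-x|)\,dz\leq c\,\varphi(x)\leq c\,g(|x|)
$$
for large $|x|$. By (A1.2), the region $1<|z|\leq r+1$ contributes at most $c\,g(|x|)$ as well. For the remaining $x$,
which form a bounded set, the integral in (A1.3) is at most $g(1)\int_{|z|>1}g(|z|)dz<\infty$. Hence (A1.3) holds.
\end{proof}

\subsection{Upper bound at arbitrary negative eigenvalues}\label{sec:upper}

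\begin{theorem}[\textbf{General upper bound}]\label{th:upper}
Let (A1)--(A2) hold and let $\varphi$ be an eigenfunction at $\lambda\in\R$. Suppose that $V(x)-\lambda\geq\eta$ for $|x|>r$,
with some $\eta>\eta_*$ and $r>0$. Then, with the constants of Theorem~\ref{th:hit},
$$
|\varphi(x)|\leq C_6\|\varphi\|_\infty\,\nu(x),\quad|x|\geq R .
$$
\end{theorem}

\begin{proof}
By \eqref{eq:stop} with $\sigma=t\wedge\sigma_r$ we have $|\varphi(x)|\leq\|\varphi\|_\infty\ex^x[e^{-\eta(t\wedge\sigma_r)}]$. Let $t\to\infty$ and
apply Theorem~\ref{th:hit}.
\end{proof}

\begin{theorem}[\textbf{Main theorem}]\label{th:main}
Let (A1), (A2) and (A4) hold, together with one of \eqref{eq:slow}, \eqref{eq:fast} or \eqref{eq:common}. For every
$\lambda<0$ there exist $C$ and $R$ such that each eigenfunction $\varphi$ at $\lambda$ satisfies
$$
|\varphi(x)|\leq C\|\varphi\|_\infty\,\nu(x),\quad|x|\geq R .
$$
If $\varphi$ is positive, as is the case for a ground state, then $\varphi$ is comparable to $\nu$ outside a ball.
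\end{theorem}

\begin{proof}
By Lemma~\ref{lem:zero}, $\eta_*=0$. Choose $r$ such that $|V(x)|\leq|\lambda|/2$ for $|x|>r$, and apply
Theorem~\ref{th:upper} with $\eta=|\lambda|/2$. The last assertion follows from Theorem~\ref{th:lower}(1).
\end{proof}

\begin{remark}
Theorem~\ref{th:main} contains \cite[Th.~4.3]{KL}. That theorem assumes also (A3). Together with \eqref{eq:slow} it
requires a bound on Green functions of large balls. Together with \eqref{eq:fast} it requires a finite second moment
of $\nu$, an off-diagonal upper bound on $p(t,x)$, and local comparability of $p(t,\cdot)$ uniformly in $t$.

Our constants depend on $X$, $\lambda$ and the radius $r$. The same radius enters the proof in \cite{KL}, although it is
not shown in the notation there. This dependence cannot be removed, since translating $V$ translates $\varphi$ and
leaves $\lambda$ unchanged.
\end{remark}

\subsection{Low-lying eigenvalues and confining potentials}
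Without \eqref{eq:slow} or \eqref{eq:fast}, the bound \eqref{eq:goal} is obtained in \cite[Th.~4.2]{KL} for $\lambda<-\eta_0$,
with an explicit $\eta_0$. In our notation, and with $\theta=\ex^0[\tau_{B(0,2)}]<\infty$, this number is
\begin{gather*}
\eta_0=2C_1^4\,h_1K_1(2)+h_2\,|B(0,2)|\,K_2(2,3),\\
h_2=M(\tfrac1{16})\Big(M(1)D+\theta\sup_{|y|\geq1/4}\nu(y)\Big)+\sup_{|y|\geq1/16}\nu(y).
\end{gather*}
Here $h_1=h_1(X,1,2)$ and $D=C_{13}(X,1)$ are defined in \cite[Sect.~3.2]{KL}. We need only the inequalities
$h_1\geq1$ and $D\geq\theta/|B(0,1/4)|$, which are immediate from their definitions.\footnote{The last factor of $\eta_0$ is
printed as $K_3^X(2,3,\infty)$ in the arXiv version of \cite{KL}. The function $K_3^X$ has one argument, and the proof
given there shows that $K_2^X(2,3,\infty)$ is meant.}

\begin{corollary}\label{cor:low}
Let (A1)--(A2) hold. Then $\eta_*\leq\eta_0$, and an eigenfunction at $\lambda$ satisfies \eqref{eq:goal} in each of the
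following cases:
\begin{itemize}
\item[(1)] (A4) holds and $\lambda<-\eta_*$, in particular when $\lambda<-\eta_0$;
\item[(2)] $V(x)\to\infty$ as $|x|\to\infty$, and $\lambda$ is arbitrary.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\eta_*<\infty$, both cases are instances of Theorem~\ref{th:upper}. To compare the thresholds, apply
\eqref{eq:dynkin} to $f\in\cB_{1/16}$ with $x=0$, $\eta=0$ and $\sigma=t\wedge\tau_{B(0,2)}$, and let $t\to\infty$. This gives
$1\leq\theta\|Lf\|_\infty$, so $\theta M(\frac1{16})\geq1$. Therefore
$$
h_2\,|B(0,2)|\geq8^dM(1)+2|B(0,2)|\sup_{|y|\geq1/4}\nu(y)\geq2\Big(4^dM(1)+\nu\big(\{1/2<|y|\leq2\}\big)\Big).
$$
As $\kappa(2)\leq K_2(2,3)$, we conclude that $\eta_*\leq\Lambda(1)\leq\eta_0$.
\end{proof}

\subsection{Sub-exponential profiles}
In \cite{KSS} the boundedness of $\kappa$ is replaced by the condition that $g$ is sub-exponential. We close by
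showing that the method covers this hypothesis too, after a change of the function $f$. Nothing above depends
on this subsection.

\begin{proposition}
Let (A1) hold, and suppose that $K_1(s)\to0$ and $s^{-1}\log g(s)\to0$ as $s\to\infty$. Then Lemma~\ref{lem:barrier}, and
hence Theorems~\ref{th:hit} and \ref{th:upper}, hold for every $\eta>0$.
\end{proposition}

\begin{proof}
Fix $s\geq1$ with $K_1(s)\leq\eta/3$, and let $f(x)=\exp(-\varepsilon\sqrt{1+|x|^2})$ with $\varepsilon\in(0,1]$. Then
$|\partial_i\partial_jf|\leq2\varepsilon f$ and $f(x+y)\leq e^{|y|}f(x)$. By Taylor's formula, the diffusion part and the jumps of
length at most $s$ contribute at most $c\varepsilon f$ to $Lf$, with $c$ independent of $\varepsilon$. We can thus fix $\varepsilon$ so that
$Lf\leq(\eta/3)f+f*\nu_s$.

The function $w=f*\nu_s$ is strictly positive and belongs to $C^2_{\rm b}$. Since
$\nu_s*\nu_s\leq K_1(s)\nu_s+c\1_{\{|x|\leq s\}}$, we get
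$$
Lw=(Lf)*\nu_s\leq\tfrac23\eta\,w+cf .
$$
For $|x|>s+1$ we have $w(x)\geq c\,g(|x|+1)$. As $g$ is sub-exponential, $f/w\to0$ at infinity, and so $Lw\leq\eta w$
outside a ball. For the same reason $f\leq c(\1_{\{|x|\leq1\}}+\nu_1)$. Hence
$w(x)\leq c\big(K_2(1,2)+K_1(1)\big)\nu(x)$ for $|x|\geq2$, which proves \eqref{eq:barrier}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
S.~Agmon: \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton
University Press, 1982.

\bibitem{App}
D.~Applebaum: \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Ber}
J.~Bertoin: \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BKK}
K.~Bogdan, T.~Kumagai, M.~Kwa\'snicki: Boundary Harnack inequality for Markov processes with jumps,
\emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 477--517.

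\bibitem{CMS}
R.~Carmona, W.C.~Masters, B.~Simon: Relativistic Schr\"odinger operators: asymptotic behavior of the
eigenfunctions, \emph{J. Funct. Anal.} \textbf{91} (1990), 117--142.

\bibitem{CZ}
K.L.~Chung, Z.~Zhao: \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{FQT}
P.~Felmer, A.~Quaas, J.~Tan: Positive solutions of the nonlinear Schr\"odinger equation with the fractional
Laplacian, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{142} (2012), 1237--1262.

\bibitem{FT}
D.~Finkelshtein, P.~Tkachov: Kesten's bound for sub-exponential densities on the real line and its
multi-dimensional analogues, \emph{Adv. Appl. Probab.} \textbf{50} (2018), 373--395; arXiv:1704.05829.

\bibitem{FKZ}
S.~Foss, D.~Korshunov, S.~Zachary: \emph{An Introduction to Heavy-Tailed and Subexponential Distributions},
2nd ed., Springer, 2013.

\bibitem{KL15}
K.~Kaleta, J.~L\H orinczi: Pointwise eigenfunction estimates and intrinsic ultracontractivity-type properties of
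Feynman--Kac semigroups for a class of L\'evy processes, \emph{Ann. Probab.} \textbf{43} (2015), 1350--1398.

\bibitem{KL}
K.~Kaleta, J.~L\H orinczi: Fall-off of eigenfunctions for non-local Schr\"odinger operators with decaying
potentials, \emph{Potential Anal.} \textbf{46} (2017), 647--688; arXiv:1503.03508.

\bibitem{KSS}
K.~Kaleta, R.L.~Schilling, P.~Sztonyk: Decay of resolvent kernels and Schr\"odinger eigenstates for L\'evy
operators, arXiv:2502.20210 (2025).

\bibitem{KS}
K.~Kaleta, P.~Sztonyk: Small-time sharp bounds for kernels of convolution semigroups, \emph{J. Anal. Math.}
\textbf{132} (2017), 355--394.

\bibitem{KMPZ}
Yu.~Kondratiev, S.~Molchanov, A.~Piatnitski, E.~Zhizhina: Resolvent bounds for jump generators,
\emph{Appl. Anal.} \textbf{97} (2018), 323--336.

\bibitem{Sato}
K.~Sato: \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

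\end{thebibliography}

\end{document}
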